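\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{Def}{Definition}
\newcounter{para}[section]
\newcommand{\para}{\medskip\stepcounter{para}\noindent{\bf\arabic{para}.}\ }
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ {\it #1.}}
\newcommand{\parttitle}[1]{\bigskip\begin{center}{\Large\bf #1}\end{center}}
\def\A{\mathbb A}\def\T{\mathbb T}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\e{\mathbf e}\def\eps{\varepsilon}\def\th{\theta}\def\om{\omega}
\def\ga{\gamma}\def\ph{\varphi}\def\ka{\kappa}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cH{\mathcal H}\def\cI{\mathcal I}
\def\cT{\mathcal T}\def\cZ{\mathcal Z}\def\cK{\mathcal K}\def\cS{\mathcal S}
\def\sA{\mathsf A}\def\sS{\mathsf S}\def\sj{\mathsf j}\def\sk{\mathsf c}

\title{A short proof of the cusp-generic existence\\ of chains of compact cylinders on $\A^3$}
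\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Marco. For a cusp-generic perturbation of a convex integrable Hamiltonian on $\A^3=\T^3\times\R^3$, a given energy level contains an admissible chain of compact normally hyperbolic cylinders which visits finitely many prescribed open sets (Theorem A).

The known constructions fix a path of resonances first, and must then analyse a generic classical system on $\A^2$ near its critical energy. We choose the path after approximating the perturbation by a trigonometric polynomial. The system at each double resonance can then be taken to be a pendulum and a rotator, with a small coupling which vanishes near the saddle. For such a system a contraction argument connects all the homology classes we need at one positive energy (Theorem B). The chains contain no singular cylinder, and the only normal form is one step of averaging.
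\end{abstract}

\parttitle{Introduction and main results}

\section{The setting}

\para Write $\A^n=\T^n\times\R^n$, with coordinates $(\th,r)$. Arnold's example \cite{Arn} led to the conjecture that a typical nearly integrable system on $\A^3$ has orbits whose actions travel across the energy level. For convex systems, with Mather's notion of genericity \cite{Mat}, there are three approaches, due to Cheng \cite{Che}, to Kaloshin and Zhang \cite{KZ}, and to Marco and Gidea \cite{Mar,Mar2,GM}. Each starts by building normally hyperbolic cylinders along resonances, and each meets its main difficulty at the strong double resonances. Marco isolated this geometric step as Theorem I of \cite{Mar}. We reprove that theorem, using no result of these works.

\para Let $h\in C^\ka(\R^3)$ be a Tonelli Hamiltonian, that is, a superlinear function with positive definite Hessian. Put $\om=\nabla h$ and fix $\e>\min h$. The direction of $\om$ identifies $h^{-1}(\e)$ with the two-sphere. For $k\in\Z^3\setminus\{0\}$ the resonance
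$$\Gamma_k=\{r\in h^{-1}(\e)\mid k\cdot\om(r)=0\}$$
then becomes a great circle. A point $a$ is a {\em double resonance} when the lattice $\Lambda_a=\om(a)^\perp\cap\Z^3$ has rank $2$.

Let $C^\ka_b(\A^3)$ be the Banach space of functions with bounded derivatives up to order $\ka$, and let $\cS^\ka$ be its unit sphere. A function $\eps_0:\cS^\ka\to[0,\infty[$ defines the generalized ball
$$\mathcal B^\ka(\eps_0)=\{\eps f\mid f\in\cS^\ka,\ 0<\eps<\eps_0(f)\}.$$

\section{Cylinders, chains and Theorem A}

\para The following notions come from \cite{Mar}. Fix a Hamiltonian $H$ on $\A^3$. A {\em $4$-annulus} $\cA$ is an invariant, symplectic, normally hyperbolic submanifold diffeomorphic to $\A^2$. Its stable and unstable manifolds $W^+(\cA)$ and $W^-(\cA)$ are foliated by one-dimensional leaves, which define projections $\Pi^\pm:W^\pm(\cA)\to\cA$.

A {\em cylinder} is an invariant $C^1$ submanifold $\cC\simeq\T^2\times[0,1]$ of $\cC_*=\cA\cap H^{-1}(\e)$, with an order on its two boundary tori. A {\em twist section} is a global section $\Sigma$ of the flow in $\cC$, with an exact symplectic chart onto a closed annulus in which the return map is a twist map. The essential invariant circles of this map sweep out the {\em essential tori}.

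\para Let $\Delta$ be a hypersurface transverse to $X_H$, and put $\Delta_\e=\Delta\cap H^{-1}(\e)$. A {\em lift} is an embedding $j^\pm$ of an open part of $\cA$ into $W^\pm(\cA)\cap\Delta$ such that $\Pi^\pm\circ j^\pm=\mathrm{id}$. Each of the next conditions asks for such a $\Delta$ and for lifts $j^\pm$.
\begin{itemize}
\item[(FS1)] The lifts are defined on $\cA$. The manifolds $j^-(\cC_*)$ and $j^+(\cC_*)$ meet transversely in $\Delta_\e$, along a surface $\cI$. The surfaces $\Pi^\pm(\cI)$ are transverse to the flow in $\cC_*$. The flow carries each of them diffeomorphically onto a neighborhood of $\Sigma$ in the continued section.
\item[(FS2)] This is the same condition for a pair $(\cC,\cC')$. Now $j^-$ is defined near the last boundary torus of $\cC$, and $j^+$ near the first boundary torus of $\cC'$. The images of $\Pi^\pm(\cI)$ are neighborhoods of the boundary circles in Poincar\'e sections near these two tori.
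\item[(PS1)] The lifts are defined on $\cA$. For some origin of the actions, $\cA$ and $\Delta_\e$ have conformally exact symplectic charts onto neighborhoods of the zero section of $T^*\T^2$. In these charts every essential torus $\cT$, and its images $j^\pm(\cT)$, are Lipschitz graphs.
\end{itemize}
A finite sequence of cylinders with twist sections is an {\em admissible chain} when each cylinder satisfies (FS1) or (PS1), and each consecutive pair satisfies (FS2). The definition in \cite{Mar} also allows singular cylinders and two other kinds of transition. We shall not need them.

\medskip\noindent{\bf Theorem A.} {\it Let $\ka\ge20$, let $h$ be a $C^\ka$ Tonelli Hamiltonian and let $\e>\min h$. Let $O_1,\dots,O_m$ be open sets which meet $h^{-1}(\e)$. Take $\delta>0$ small enough for each $O_i$ to contain a closed ball of radius $\delta$ centered on $h^{-1}(\e)$.

There is a lower semicontinuous function $\eps_0$, positive on an open dense subset of $\cS^\ka$, with the following property. For every $f\in\mathcal B^\ka(\eps_0)$, the system $h+f$ has an admissible chain at energy $\e$, and each $\T^3\times O_i$ contains the $\delta$-neighborhood of an essential torus of the chain.}

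\para This is Theorem I of \cite{Mar}. Some bound on $\delta$ is obviously necessary, and one is imposed in the proof given there. Two further results of \cite{Mar} are not recovered here. Its Theorem II, on general classical systems, is bypassed. Also, its chains follow a resonant path chosen independently of $f$, whereas ours follow a path which depends on $f$.

\section{Classical systems with a dominant pendulum and Theorem B}

\para Let $T$ be a positive definite quadratic form on $\R^2$. Let $V\in C^\infty(\T)$ have a unique maximum $V(0)=0$, which is nondegenerate. Write $q=(x,y)\in\T^2$. Let $\cZ$ be the space of $C^\ka$ functions on $\T^2$ which vanish outside the strip $S=\{\frac13<x<\frac23\}$. For small $Z\in\cZ$ we consider
$$C(q,p)=\tfrac12T(p)+U(q),\qquad U(q)=V(x)+Z(x,y),\qquad \max U=0.$$
The orbits of energy $e>0$ project onto the geodesics of the Jacobi metric $\sqrt{2(e-U)}\,\|\cdot\|$, where $\|\cdot\|$ is the norm dual to $T$. A {\em minimizer} is a periodic orbit whose projection is shortest in its homology class.

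\begin{Def}
An {\em annulus} $\sA$ of $C$ over an open interval is a family $(\ga_e)$ of hyperbolic periodic orbits with positive multipliers, such that $\ga_e$ has energy $e$ and its period satisfies $\tau'(e)\ne0$.

We say that $\sA$ is {\em linked} to $\sA'$ over an open interval $J$ when there are a hypersurface $\sS\subset\A^2$ transverse to $X_C$ and lifts $\sj^-:\sA\to W^-(\sA)\cap\sS$, $\sj^+:\sA'\to W^+(\sA')\cap\sS$, defined over $J$, with the following property. For each $e\in J$ the closed curves $\sj^-(\ga_e)$ and $\sj^+(\ga'_e)$ meet at exactly one point, and transversely in $\sS\cap C^{-1}(e)$.
\end{Def}

\noindent{\bf Theorem B.} {\it Let $\cK=-\cK$ be a finite set of primitive classes in $H_1(\T^2,\Z)$ with nonzero $x$-components. There are a ball $\cZ_0\subset\cZ$ centered at $0$ and a residual subset of $\cZ_0$ on which the following holds.
\begin{enumerate}
\item Let $\ga,\ga'$ be minimizers of the same energy $e^*>0$, in classes $c,c'\in\cK$. There are annuli $\sA_0\supset\ga$, $\sA_1,\dots,\sA_n$, $\sA_{n+1}\supset\ga'$ and energies $e_0,\dots,e_n$, with $e_0=e_n=e^*$ and $e_{i-1}\neq e_i$, such that:
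\begin{itemize}
\item for $1\le i\le n$, $\sA_i$ is linked to itself over an interval containing $e_{i-1}$ and $e_i$;
\item for $0\le i\le n$, $\sA_i$ is linked to $\sA_{i+1}$ over an interval containing $e_i$.
\end{itemize}
\item As $e\to\infty$, each minimizer in a class $c\in\cK$ is at $C^1$ distance $o(1)$ from a curve $\ell\times\{p_0\}$. Here $\ell$ is a closed line of direction $c$ on which the average of $U$ is maximal, and the velocity of $p_0$ is a positive multiple of $c$.
\end{enumerate}}

\section{Outline of the proofs}

\step{The path} Theorem A only asks for a dense family of open sets of perturbations, on each of which the threshold is uniform. We may therefore design the centers of these sets. We start from a trigonometric polynomial and choose circles $\Gamma_{k_i}$ which avoid the crossings of its resonances. At each point of these circles its resonant part depends on at most one angle. We then add a much smaller term. It gives a pure cosine along each circle, and a coupling supported in a strip at each strong double resonance.

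\step{The double resonances} Outside the strip the classical system is integrable. As $e\to0$ its return map becomes a shear of unbounded strength composed with a fixed kick. This connects all minimizers at one small positive energy. At the other energies we use Morse's heteroclinic geodesics and one transversality argument.

\step{The cylinders} After the actions are rescaled by $\sqrt\eps$, the derivatives of the vector field are bounded. The persistence theorem then applies uniformly. A long iterate of a return map is close to a fixed integrable twist, which provides the boundary tori.

\medskip Thus we need no Sternberg normal form, no homoclinic orbits to the saddle, no Shilnikov--Turaev analysis and no singular cylinder. The high order normal forms and the bifurcations along simple resonances disappear as well.

\medskip\noindent{\bf Earlier work.} The closest work is \cite{Mar}. We take from it the definitions, the use of minimizers and their heteroclinics, and the idea of closing the cylinders with KAM tori near double resonances. Long cylinders obtained by rescaling are due to Bernard \cite{Ber}; see also \cite{BKZ}. Paths along which one resonance dominates the others are used by Kaloshin and Zhang \cite{KZd} and by Cheng and Xue \cite{CX}, to reduce the dimension. Changing class at a positive energy appears in variational form in \cite{KZ}. Our contraction is an anti-integrable limit of a separatrix map \cite{AA,BT}. The generic hyperbolicity of minimizers at all energies is due to Cheng and Zhou \cite{CZ}. We reprove it, since the same argument treats the heteroclinic orbits.

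\medskip\noindent{\bf Structure of the paper.} Part I deduces Theorem A from Theorem B, and Part II proves Theorem B. The appendices contain the standard tools.

\parttitle{Part I. Cusp-generic chains}

\section{The cylinders}\label{s:cyl}

Let $H=h+\eps f$, with $f$ in a bounded set. We put $r=\sqrt\eps\,I$ and
$$\cH(\th,I)=\eps^{-1}\big(h(\sqrt\eps I)-\e\big)+f(\th,\sqrt\eps I).$$
Up to a constant change of time, $\cH$ generates the flow of $H$. The field $X_\cH$ has size $\eps^{-1/2}$, but its derivatives are bounded uniformly in $\eps$. Distances in phase space refer to the variables $(\th,I)$. The two statements below are proved in the next section.

\subsection{The cylinders at a double resonance}

Let $a$ be a double resonance. Choose integer coordinates $\th=(\th_1,q)$ in which $\om(a)=(\om_1,0,0)$ with $\om_1>0$, and move the origin of the actions to $a$. Complete the square:
$$D^2h(a)I\cdot I=T(p)+\lambda I_1^2,\qquad p=(I_2,I_3)+I_1u,\quad u\in\R^2 .$$
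Let $f_*\in C^\ka_b(\A^3)$ satisfy $f_*(\th,a)=U(q)+g(\th)+\mathrm{const}$, where $g$ is a trigonometric polynomial with zero mean in $\th_1$. Put $C=\frac12T+U$.

An energy $e$ is {\em good} for an annulus of $C$ when $1/\tau(e)$ is of constant type. Good energies are dense, because $\tau'\neq0$.

\begin{prop}\label{p:d}
Fix finitely many annuli of $C$, good energies and links. The following holds when $\|f-f_*\|_\ka$ and $\eps$ are small enough.
\begin{enumerate}
\item Each good energy $e$ of an annulus $\sA$ gives invariant tori $\cT(e,E)\subset\{\cH=E\}$, for $|E|\le1$, which are continuous in $E$ and arbitrarily $C^1$-close to $\{I_1=0,\ (q,p)\in\ga_e\}$.

Two such families bound a $4$-annulus $\cA$, close to the corresponding part of $\{I_1=0,\ (q,p)\in\sA\}$. Two tori $\cT(\cdot,0)$ inside $\cA$ bound a cylinder $\cC$ with a twist section.
\item If $\sA$ is linked to itself over an interval containing both boundary energies of $\cA$, then $\cC$ satisfies {\rm(FS1)}.
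\item Let $\cC\subset\cA$ and $\cC'\subset\cA'$ come from $\sA$ and $\sA'$. Suppose that $\sA$ is linked to $\sA'$ over an interval $J$, whose closure lies strictly between the boundary energies of $\cA$ and between those of $\cA'$. If the last torus of $\cC$ and the first torus of $\cC'$ come from energies in $J$, then $(\cC,\cC')$ satisfies {\rm(FS2)}.
\end{enumerate}
\end{prop}

\subsection{The cylinders along a simple resonance}

Let $k$ be primitive. Let $\Gamma\subset\Gamma_k$ be a closed arc with ends $a,b$, along which $\om$ turns by less than $\pi$. Let $f_1\in C^\ka_b(\A^3)$ be smooth near $\T^3\times\Gamma$, and assume the following.
\begin{itemize}
\item[(S1)] Near $\Gamma$, the harmonics of $f_1$ in $\Z k$ add up to $\mu\cos(2\pi k\cdot\th)$ plus a function of $r$, with $\mu>0$.
\item[(S2)] If $l\notin\Z k$ and $l\cdot\om$ vanishes at an interior point of $\Gamma$, then the $l$-th Fourier coefficient of $f_1$ vanishes near that point.
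\end{itemize}
Given $L,\sigma>0$, a {\em model torus at $a$} is a set $\{k\cdot\th=0,\ I=I^0\}$, where $\sqrt\eps I^0$ lies on $\Gamma$ at a distance between $L\sqrt\eps$ and $\eps^{1/4}$ from $a$. An invariant torus is {\em flat at $a$} when it is $\sigma$-close in $C^1$ to a model torus at $a$. We use the same words at $b$.

\begin{prop}\label{p:s}
There are $\rho,L,\sigma,\eps_1>0$ such that, for $\|f-f_1\|_\ka<\rho$ and $\eps<\eps_1$, there is a $4$-manifold $N$ tangent to $X_\cH$ with the following properties.
\begin{enumerate}
\item Every orbit which stays $\sigma$-close to a model torus lies in $N$.
\item Take two continuous families of flat tori, one at $a$ and one at $b$, each with one torus in every level $\cH=E$, $|E|\le1$. They bound a $4$-annulus $\cA\subset N$.
\item Two tori of $\cA\cap\{\cH=0\}$, flat at $a$ and at $b$ respectively, bound a cylinder which has a twist section and satisfies {\rm(PS1)}.
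\end{enumerate}
\end{prop}

\section{Proof of the results of Section \ref{s:cyl}}

Estimates on vector fields are meant in the $C^{10}$ norm. After restriction to an invariant graph they are meant in the $C^5$ norm.

\subsection{Proof of Proposition \ref{p:d}}

Here $o(1)$ refers to the limit in which $\|f-f_*\|_\ka$ and $\eps$ tend to $0$.

\step{The model} On a bounded set of $I$, the denominators $l\cdot\om$ of the harmonics of $g$ are bounded away from $0$. Lemma \ref{l:av} removes $g$ by a change of variables $O(\sqrt\eps)$-close to the identity. By Taylor's formula the Hamiltonian becomes
$$\eps^{-1/2}\om_1I_1+\tfrac12\lambda I_1^2+C(q,p)+\mathrm{const}+o(1).$$
Without the remainder, $I_1$ is constant, $(q,p)$ follows $X_C$, and
$$\dot\th_1=\eps^{-1/2}\om_1+\lambda I_1+u\cdot\dot q .$$
This model commutes with the rotations in $\th_1$.

Near a compact part of $\sA$, take coordinates $(\ph,e,z)$ with $e=C$, such that $\sA=\{z=0\}$ and $\dot\ph=1/\tau(e)$ on $\sA$. Appendix \ref{a:nh} applies, with angles $(\th_1,\ph)$, first integrals $(I_1,e)$ and constants independent of $\eps$. It gives a graph $N=\{z=o(1)\}$, which is symplectic because the model graph is. On $N$ the level $\cH=E$ is a graph $I_1=O(\sqrt\eps)$ over $(\th_1,\ph,e)$, and on this level
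\begin{equation}\label{e:d}
\dot\th_1=\eps^{-1/2}\om_1+O(1),\qquad \dot\ph=1/\tau(e)+o(1),\qquad \dot e=o(1).
\end{equation}

\step{The boundary tori} Let $P$ be the return map of \eqref{e:d} to $\{\th_1=0\}$, and put $n=\lfloor\eps^{-1/2}\om_1\rfloor$. Change time by a factor $1+O(\sqrt\eps)$ so that $\dot\th_1=\eps^{-1/2}\om_1$. Gronwall's lemma then shows that $P^n$ tends in $C^5$ to
$$(\ph,e)\mapsto(\ph+1/\tau(e),\,e).$$
The maps $P$ and $P^n$ are exact symplectic, so every essential circle meets its image under each of them.

By Appendix \ref{a:tw}, a good energy gives a circle $\Gamma_E$, continuous in $E$, on which $P^n$ is minimal. The set $P(\Gamma_E)\cap\Gamma_E$ is nonempty, closed and $P^n$-invariant. Hence $P(\Gamma_E)=\Gamma_E$. This circle sweeps out the torus $\cT(e,E)$, which is a $C^1$ graph over $(\th_1,\ph)$ with small slope.

Two such tori separate their level in $N$, so the region between them is invariant. The union of the open regions for $|E|<1$ is the $4$-annulus $\cA$. The cylinder $\cC$ is a closed region at $E=0$.

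\step{The twist section} Take $\Sigma=\cC\cap\{\ph=0\}$. By \eqref{e:d} the return time $t(\th_1,e)$ tends to $\tau(e)$ in $C^1$. The new angle is
$$\th_1'=\th_1+\eps^{-1/2}\om_1\,t(\th_1,e)+O(1)\quad\text{in }C^1 .$$
Since $\tau'\ne0$, the derivative $\partial_e\th_1'$ does not vanish. Lemma \ref{l:chart} supplies the symplectic chart.

\step{Conditions {\rm(FS1)} and {\rm(FS2)}} Consider a link from $\sA$ to $\sA'$, possibly with $\sA=\sA'$, over a compact subinterval. Put $\Delta=\{(q,p)\in\sS\}$, which is transverse to $X_\cH$.

Near the image of $\sj^\pm$, the set $W^\pm\cap\sS$ coincides with that image. So the leaves of $C$ cross $\sS$ transversely there. The leaves of the model project onto those of $C$, and hence cross $\Delta$ transversely. By Appendix \ref{a:nh} we get lifts $j^-$ on $N$ and $j^+$ on $N'$, which are $C^1$-close to those of the model.

The level $\cH=0$ is $C^1$-close to $\{I_1=0\}$. In it, the images of $j^-$ and $j^+$ are therefore $C^1$-close to $\T\times\sj^-(\sA)$ and $\T\times\sj^+(\sA')$. They meet transversely in $\Delta_\e$ along a single surface $\cI$, close to the product of $\T$ with the arc of heteroclinic points. The projections $\Pi^\pm(\cI)$ are graphs $\ph=\ph^\pm(\th_1,e)$.

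These graphs are transverse to the flow. Suppose that $D\Pi^-v=X_\cH(\Pi^-w)$ for some $v\in T_w\cI$. Since $\Pi^-$ commutes with the flow, the vector $X_\cH(w)-v$ is tangent to the unstable leaf through $w$. It is also tangent to $W^+(N')\cap\{\cH=0\}$. These two manifolds are transverse in the level, as they are in the model. Hence $X_\cH(w)=v\in T_w\Delta$, which is impossible. The argument for $\Pi^+$ is the same.

Finally, lift $\ph$ to $\R$. Each graph is connected, so all orbits cross it in the same direction. Moreover $\dot\ph$ is bounded below and $\dot e=o(1)$. So, over any smaller interval of energies, each orbit segment of suitable bounded length crosses the graph once and $\{\ph=0\}$ once. The resulting Poincar\'e map is the required diffeomorphism. \qed

\subsection{Proof of Proposition \ref{p:s}}

\step{Coordinates} Choose integer coordinates with $\th_3=k\cdot\th$ and $\om_1>0$ on $\Gamma$. This is possible because $\om$ turns by less than $\pi$. A hat will denote the first two components.

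Let $r_3=r_3^*(\hat r)$ solve $\om_3=0$. The function $\hat h(\hat r)=h(\hat r,r_3^*(\hat r))$ has positive definite Hessian, and its gradient is $\hat\om(\hat r)=(\om_1,\om_2)$. The arc projects onto a graph $r_1=r_1(r_2)$ contained in $\{\hat h=\e\}$. Along it the ratio $\varpi=\om_2/\om_1=-r_1'$ satisfies $\varpi'>0$.

Put $v=I_3-\eps^{-1/2}r_3^*(\hat r)$. Remove from $\Gamma$ the points within $L\sqrt\eps/2$ of its ends, rescale what is left, and let $B$ be the $4$-neighborhood of its projection in the $\hat I$-plane. We work where $\hat I\in B$ and $|v|$ is less than a large constant, which depends only on $h$ and $\mu$.

\step{The model} Let $g$ be the sum of the harmonics $l\notin\Z k$ of $f_1$ with $|l|\le n$. On $\Gamma$ we have $l\cdot\om=\om_1(l_1+l_2\varpi)$, which has at most one zero, and that zero is simple. By (S2), for large $L$ and small $\eps$, we have $|l\cdot\om|\ge c_nL\sqrt\eps$ on the support of the $l$-th coefficient in our domain, with $c_n>0$.

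Remove $g$ by Lemma \ref{l:av}. By (S1), the vector field becomes a perturbation of
\begin{equation}\label{e:s}
\dot{\hat\th}=\eps^{-1/2}\hat\om(\hat r)+w(\hat r)v,\qquad \dot{\hat I}=0,\qquad \dot\th_3=m(\hat r)v,\qquad \dot v=2\pi\mu\sin2\pi\th_3 .
\end{equation}
Here $m=\partial_{r_3}\om_3>0$ and $w=\partial_{r_3}(\om_1,\om_2)$ are evaluated at $r_3=r_3^*(\hat r)$.

The perturbation comes from four sources: the Fourier tail of $f_1$, an averaging error $O_n(1/L)$, the difference $f-f_1$, and terms $O(\sqrt\eps)$. We make it arbitrarily small by choosing $n$, $L$, $\rho$, $\eps_1$ in this order. In this proof $o(1)$ refers to that choice.

Appendix \ref{a:nh} applies to \eqref{e:s} with $z=(\th_3,v)$, and with constants independent of $n$, $L$ and $\eps$. It gives a graph $N=\{z=o(1)\}$ over $(\hat\th,\hat I)$. The symplectic form on $N$ is $d\hat I\wedge d\hat\th+o(1)$.

Take $\sigma$ small compared with the radius $z_1$ of Appendix \ref{a:nh}. The averaging map is $o(1)$-close to the identity. Item 1 follows, and every flat torus is a $C^1$ graph over $\hat\th$.

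\step{The twist} On $N$ the Hamiltonian is $\eps^{-1}(\hat h-\e)+O(1)$. So the level $\cH=E$ is a graph
\begin{equation}\label{e:lev}
I_1=\eps^{-1/2}r_1(\sqrt\eps I_2)+O(\sqrt\eps)
\end{equation}
over $(\hat\th,I_2)$. Flat tori are graphs $I_2=G(\hat\th)$ in their level, and so they separate it. This gives the $4$-annulus and the cylinder.

With $\th_1$ as time, the flow on a level reads
$$\frac{d\th_2}{d\th_1}=\varpi(\sqrt\eps I_2)+\sqrt\eps\,o(1),\qquad \frac{dI_2}{d\th_1}=\sqrt\eps\,o(1).$$
The matrix of the variational equation is
$$\sqrt\eps\left[\begin{pmatrix}0&\varpi'\\0&0\end{pmatrix}+o(1)\right].$$
The return map to any section $\{\th_1=t\}$ therefore satisfies $\partial\th_2'/\partial I_2=\sqrt\eps(\varpi'+o(1))>0$. By Lemma \ref{l:chart} these are twist sections.

\step{The essential tori} By Birkhoff's theorem, an essential torus meets every section $\{\th_1=t\}$ in a Lipschitz graph. The slope $s$ of a tangent line evolves according to
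$$\frac{ds}{d\th_1}=\sqrt\eps\,\big(-\varpi's^2+o(1)(1+s^2)\big).$$
If $|s|\ge1$, the line becomes vertical in finite positive or negative time, which is impossible. So these graphs are $1$-Lipschitz. By invariance and \eqref{e:lev}, each essential torus is a graph $\hat I(\hat\th)$ whose Lipschitz constant is bounded in terms of $h$ and $\Gamma$ only.

\step{Condition {\rm(PS1)}} The upper separatrices of \eqref{e:s} are $v=2\sqrt{\mu/m}\,|\sin\pi\th_3|$. Along their leaves, $\hat I$ and $\hat\th-(w/m)\th_3$ are constant.

Let $\Delta$ be given by $\th_3=\frac12$ and $v_0<v<v_1$, where $v_0>0$ and the interval $]v_0,v_1[$ contains all the values of $2\sqrt{\mu/m}$. Let $\pi$ be the projection to $(\hat\th,\hat I)$. On $\Delta$ we have $\partial_{I_3}\cH=\dot\th_3>0$. Hence $\Delta$ is transverse to the flow, and $\pi$ is an exact symplectic chart of $\Delta_\e$.

The leaves cross $\Delta$ transversely. By Appendix \ref{a:nh} they define lifts with
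$$\pi\circ j^\pm(\hat\th,\hat I)=\big(\hat\th\mp w/(2m),\ \hat I\big)+o(1)\quad\text{in }C^1 .$$
Since $w/m$ is a function of $\sqrt\eps\hat I$, these maps are embeddings with derivative $\mathrm{id}+o(1)$. They send the essential tori to Lipschitz graphs.

Now $j^-$ is exact symplectic, and the Liouville form on $\Delta$ is $\hat I\,d\hat\th$. So $\pi\circ j^-$ is an exact symplectic chart of $\cA$. Both charts have the graph property required in (PS1).

It remains to center them. The image under $\pi\circ j^-$ of a boundary torus of the cylinder is the graph of a closed $C^1$ one-form. Subtract this form from the actions in both charts. Graphs remain graphs, and both images now contain the zero section. The charts are exact once the origin of the actions is placed at the mean value of that form. \qed

\section{From adapted perturbations to cusp-genericity}

We now prove Theorem A. Fix $f^\circ\in\cS^\ka$. Every modification below can be made arbitrarily small in $C^\ka_b(\A^3)$.

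\para {\bf The circles.} Approximate $f^\circ$ by a function $f_0$ which, for $r$ near $h^{-1}(\e)$, is a trigonometric polynomial in $\th$ with smooth coefficients. Let $K$ be the finite set of its nonzero harmonics.

Let $O_i'\subset h^{-1}(\e)$ be the set of centers of closed $\delta$-balls contained in $O_i$. It is open and nonempty. Choose pairwise nonparallel primitive vectors $k_1,\dots,k_m$ such that $\Gamma_{k_i}$ meets $O'_i$, and such that no $k_i$ lies in the span of one or two elements of $K$. This is possible because rational directions are dense.

Choose a finite set $D$ of double resonances on these circles, such that:
\begin{itemize}
\item $D$ contains $\Gamma_{k_i}\cap\Gamma_l$ whenever $l\in K$, or $l=k_j$ with $j\ne i$;
\item $D$ meets each $O_i'$;
\item $D$ cuts each circle into arcs along which $\om$ turns by less than $\pi$.
\end{itemize}
Any two great circles meet, so the arcs form a connected graph. Fix a walk on this graph, with at least one edge, which visits a vertex in each of $O_1',\dots,O_m'$.

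\para {\bf The pendulums.} Let $a\in D$. The lattice $\Lambda_a$ contains some $k_i$, so the elements of $K\cap\Lambda_a$ are pairwise parallel. Choose a basis $(k',k'')$ of $\Lambda_a$ such that $K\cap\Lambda_a\subset\Z k'$ and $k'$ is parallel to no $k_i$. Use $x=k'\cdot\th$ and $y=k''\cdot\th$ as slow angles.

The resonant part of $f_0(\cdot,a)$ depends on $x$ only. Add a small smooth function $v_a(x)$ so that the sum $V_a$ has a unique maximum, which is nondegenerate. After a translation of $x$ and the subtraction of a constant, $V_a$ is as in Theorem B.

Each $k_i\in\Lambda_a$ can be written $n_ik'+d_ik''$, with $d_i\ne0$. The two classes $\pm(d_i,-n_i)$ therefore have nonzero $x$-component. Let $\cK_a$ be the set of all these classes.

On $\{I_1=0\}$, a momentum $p$ is tangent to $\Gamma_{k_i}$ at $a$ exactly when its velocity is parallel to $(d_i,-n_i)$. So the classes in $\cK_a$ correspond bijectively to the arcs which end at $a$.

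\para {\bf The couplings.} There is a smooth real function $Z_a^0$, supported in the strip $S$, such that for each $k_i\in\Lambda_a$ its harmonics in $\Z k_i\setminus\{0\}$ add up to $\cos(2\pi k_i\cdot\th)$.

Indeed, look for it in the form $\sum_d z_d(x)e^{2\pi idy}$, where $d$ runs over the numbers $\pm d_i$ and $z_{-d}=\bar z_d$. The requirement prescribes finitely many Fourier coefficients of each $z_d$. It can be met because distinct exponentials are linearly independent on $]\frac13,\frac23[$.

Take smooth functions $\psi_a(r)$, equal to $1$ near $a$, with small disjoint supports. We ask that the support of $\psi_a$ meet only those circles $\Gamma_{k_i}$ which pass through $a$, and that it miss the antipode of $a$. These functions do not depend on $v_a$, so we may fix them first. Put
$$f_1=f_0+\sum_a\psi_a\,(v_a+\mu Z_a^0)+\mu\Big(1-\sum_a\psi_a\Big)\sum_i\cos(2\pi k_i\cdot\th).$$
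Here $\mu>0$ is so small that $f_1$ is close to $f_0$, and that each $\mu Z_a^0$ lies in the ball $\cZ_0$ given by Theorem B at $a$.

Condition (S1) holds on every arc by construction. For (S2), consider a harmonic $l\notin\Z k_i$ of $f_1$. If $l\in K$ or $l=\pm k_j$, then $l\cdot\om$ vanishes on $\Gamma_{k_i}$ only at points of $D$. Otherwise its coefficient vanishes outside the supports of those $\psi_a$ for which $l\in\Lambda_a$. On such a support, $a$ is the only zero of $l\cdot\om$ along $\Gamma_{k_i}$.

Proposition \ref{p:s} thus applies to every arc. Let $\rho,\sigma$ be the smallest of the resulting constants, and let $L$ be the largest.

Choose $Z_a$ in the residual set of Theorem B, very close to $\mu Z^0_a$, and put
$$f_*=f_1+\sum_a\psi_a(Z_a-\mu Z_a^0).$$
We may assume that $\|f_*-f_1\|_\ka<\rho/2$. We may also assume that the averages of $V_a+Z_a$ along the classes of $\cK_a$ are maximal only where the corresponding $k_i\cdot\th$ is much smaller than $\sigma$. Proposition \ref{p:d} applies to $f_*$ at each $a$, with $U=V_a+Z_a$.

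\para {\bf The chain.} Take $e^*$ large. For each end $a$ of each arc, choose a minimizer of energy $e^*$ in the corresponding class, and a short annulus through it. By item 2 of Theorem B, the tori which Proposition \ref{p:d} attaches to this annulus are flat at $a$. For the same reason the $4$-annuli they bound stay $\sigma$-close to a model torus. These $4$-annuli therefore lie in the manifold $N$ of the arc, and they are open in $N$ because they have dimension $4$.

At each intermediate vertex of the walk, apply item 1 of Theorem B to the minimizers of the incoming and outgoing arcs. This gives annuli $\sA_0,\dots,\sA_{n+1}$ and energies $e_0,\dots,e_n$.

For each $\sA_i$ choose two good energies which bound a $4$-annulus $\cA_i$. For $1\le i\le n$ we take them in the interval of the self-link, with $e_{i-1}$ and $e_i$ strictly between them. For $i=0$ and $i=n+1$ we take them close to $e^*$, one on each side. Shrink the link from $\sA_i$ to $\sA_{i+1}$ to a short interval $J_i\ni e_i$ as in item 3 of Proposition \ref{p:d}. The chain is made of two kinds of cylinder.
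\begin{itemize}
\item For $1\le i\le n$, we take the cylinder in $\cA_i$ whose first and last tori come from good energies in $J_{i-1}$ and $J_i$. It satisfies (FS1).
\item For each edge of the walk, we take the cylinder of Proposition \ref{p:s}. At each end its boundary torus comes from a good energy near $e^*$, lying in $J_0$ or $J_n$ at an intermediate vertex. Its $4$-annulus is bounded by that boundary family of $\cA_0$, or of $\cA_{n+1}$, which is nearer to the vertex. This cylinder satisfies (PS1).
\end{itemize}
Near its boundary tori, the $4$-annulus of an edge coincides with $\cA_0$ or $\cA_{n+1}$. Condition (FS2) concerns only these neighborhoods. So item 3 of Proposition \ref{p:d} gives (FS2) for all consecutive pairs, and the chain is admissible.

The boundary tori at a vertex $a$ are essential, and their actions $r$ are within $O(\sqrt\eps)$ of $a$. If $a\in O_i'$ and $\eps$ is small, their $\delta$-neighborhoods lie in $\T^3\times O_i$.

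We have made finitely many choices, none of which depends on $\eps$. So the conclusion of Theorem A holds for $h+\eps f$, for all $f$ in a neighborhood of $f_*$ and all $\eps$ below a positive constant.

\para {\bf The threshold.} For $f\in\cS^\ka$, let $\eps_0(f)$ be the supremum of the numbers $t\in[0,1]$ with the following property: the conclusion holds for $h+\eps f'$, for all $0<\eps<t$ and all $f'$ in some neighborhood of $f$ in $\cS^\ka$.

This function is lower semicontinuous by its definition. It is positive at $f_*/\|f_*\|_\ka$, which is arbitrarily close to $f^\circ$. So $\{\eps_0>0\}$ is open and dense, and Theorem A follows. \qed

\parttitle{Part II. Classical systems with a dominant pendulum}

\section{Basic facts and the nondegeneracy conditions}

\para We use the following results of Morse and Hedlund \cite{Mor,Ban}, valid for any Riemannian metric on $\T^2$ and any primitive class.
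\begin{itemize}
\item Shortest closed geodesics exist, and they are simple.
\item Their lifts to $\R^2$ are pairwise disjoint. These lifts are minimal, that is, they minimize the length between any two of their points. In particular they have no conjugate points.
\item If two lifts bound a strip which contains no other lift, then minimal geodesics run from each of the two to the other.
\end{itemize}

\para Write $T(p)=\alpha\xi^2+\beta\eta^2$, with $\eta=p_y$ and $\xi=p_x+bp_y$. Outside $S$ the momentum $\eta$ is constant, the pair $(x,\xi)$ follows the pendulum $\frac\alpha2\xi^2+V(x)$, and
$$\dot y=b\dot x+\beta\eta .$$

In each energy level we use $(y,\eta)$ as coordinates on the sections
$$\Sigma_{\rm in}=\{x=\tfrac13,\ \xi>0\},\qquad \Sigma_{\rm out}=\{x=\tfrac23,\ \xi>0\}.$$
We have $V<0$ on the closed strip. So if $\cZ_0$ is small, the flow across $S$ defines a map $K_e:\Sigma_{\rm in}\to\Sigma_{\rm out}$, for $e$ and $\eta$ in a fixed neighborhood of $0$. This map is smooth in $e$, also at $e=0$. It is $C^1$-close to the map for $Z=0$, which preserves $\eta$. By reversibility, orbits with small $e$ and $\eta$ which enter $S$ from the right cross it too. We shall shrink $\cZ_0$ once more in the proof of Lemma \ref{l:low}.

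\para Our conditions on $Z\in\cZ_0$ are the following.
\begin{itemize}
\item[(G1)] Every minimizer of positive energy in a class of $\cK$ is hyperbolic, with positive multipliers.
\item[(G2)] Let $\ga,\ga'$ be hyperbolic periodic orbits of the same positive energy, whose projections meet $S$. Along every heteroclinic orbit, the contact between $W^-(\ga)$ and $W^+(\ga')$ is at most quadratic. If the orbit projects onto a minimal geodesic, the two manifolds are transverse in the energy level.
\item[(G3)] The curve $K_0(\{\eta=0\})$ is transverse to $\{\eta=0\}$.
\end{itemize}
In (G2), homoclinic orbits are included. The contact is that of the traces of the two manifolds on a section of the level. In Section \ref{s:gen} we show that these conditions hold on a residual set. Until then we assume them.

\section{Minimizers, annuli and links}

For hyperbolic periodic orbits of the same energy, write $\ga\sim\ga'$ when there are transverse heteroclinic orbits in both directions. This relation is open. By the inclination lemma it is transitive.

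\begin{lemma}\label{l:min}
Let $c\in\cK$ and $e>0$. There are finitely many minimizers of energy $e$ in the class $c$. Any two of them, equal or not, are related by $\sim$. Each of them lies on an annulus.
\end{lemma}

\begin{proof}
The minimizers form a compact set, and they are isolated by (G1). So they are finite in number, and they are cyclically ordered on $\T^2$. Neighbors are joined in both directions by minimal geodesics, which give transverse heteroclinic orbits by (G2). Transitivity proves the second claim.

Continue a minimizer to a family $\ga_s$, where $s$ is the energy. Let $G(e,s)$ be the length of the projection of $\ga_s$ for the Jacobi metric of energy $e$. For all $s$ we have
$$\partial_sG(s,s)=0,\qquad \partial_eG(s,s)=\tau(s).$$
Differentiating both identities gives $\tau'=\partial_e^2G-\partial_s^2G$ on the diagonal. At the minimizer, $\partial_s^2G\ge0$. Also $\partial_e^2G<0$, since $\sqrt{2(e-U)}$ is strictly concave in $e$. Hence $\tau'<0$.
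\end{proof}

\begin{lemma}\label{l:link}
Let $\sA,\sA'$ be annuli whose orbits cross $S$. If $\ga_e\sim\ga'_e$, then $\sA$ is linked to $\sA'$ over a neighborhood of $e$.
\end{lemma}

\begin{proof}
Let $w$ lie on a transverse heteroclinic orbit from $\ga_e$ to $\ga_e'$. The multipliers are positive. So the component of $W^-(\ga_e)\setminus\ga_e$ through $w$ contains, near $\ga_e$, a closed curve which cuts each orbit and each leaf of this component once, transversely. Push it by the flow to get such a curve $\sk^-$ through $w$. Construct $\sk^+\subset W^+(\ga'_e)$ in the same way.

By (G2) and compactness, only finitely many orbits join $\sk^-$ to $\sk^+$ in a time $|t|\le1$. Slide $\sk^-$ along the flow by a small time function which vanishes at $w$. In this way we can arrange that $\sk^-\cap\sk^+=\{w\}$.

At $w$ the two tangents and $X_C$ are independent. So near each point of $\sk^-\cup\sk^+$ there is a function which vanishes on this union and has positive derivative along $X_C$. Glue these functions by a partition of unity, and let $\sS$ be the zero set of the result near the two curves.

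The leaves cross $\sS$ transversely along $\sk^\pm$. This defines the lifts at nearby energies, and the unique transverse intersection persists.
\end{proof}

\section{High energies}

We prove item 2 of Theorem B. For large $e$ the Jacobi length of a curve of bounded flat length is
$$\sqrt{2e}\,\Big(\int ds-\frac1{2e}\int U\,ds+O(e^{-2})\Big),$$
where $ds$ is the flat arc length. A minimizer in the class $c$ has bounded flat length, so its period is $O(e^{-1/2})$.

Since $\dot p=O(1)$, we get $p=p_0+O(e^{-1/2})$, where $p_0$ is the time average of $p$. The velocity of $p_0$ is $c/\tau$. Moreover $dp/ds=O(e^{-1/2})$. The projection is therefore $O(1/e)$-close in $C^1$ to a closed line $\ell'$ of direction $c$.

Let $\bar U$ denote the average of $U$ on such a line. The length of the minimizer is at least
$$\sqrt{2e}\,\|c\|\,\big(1-\bar U(\ell')/(2e)+O(e^{-2})\big).$$
Comparison with a line on which $\bar U$ is maximal gives $\bar U(\ell')\ge\max\bar U-O(1/e)$. By compactness, $\ell'$ approaches the set of maximizing lines. \qed

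\section{Low energies and the proof of Theorem B}

Put $\nu_e=\sqrt{2e/\beta}$. The circles $\ga_\pm=\{x=\xi=0,\ \eta=\pm\nu_e\}$ are hyperbolic periodic orbits of energy $e$. The curves $\{\eta=\pm\nu_e\}$ of $\Sigma_{\rm out}$ lie in $W^+(\ga_\pm)$, and those of $\Sigma_{\rm in}$ lie in $W^-(\ga_\pm)$.

\begin{lemma}\label{l:low}
For small $e>0$, every minimizer $\ga$ of energy $e$ in a class of $\cK$ satisfies $\ga\sim\ga_+$ and $\ga\sim\ga_-$.
\end{lemma}

\begin{proof}
Time reversal exchanges the classes $c$ and $-c$, the orbits $\ga_+$ and $\ga_-$, and the manifolds $W^+$ and $W^-$. So we may assume that the $x$-component $d$ of the class is positive.

\step{The outer map} For $|\eta|<\nu_e$ the pendulum rotates. The flow takes $(y,\eta)\in\Sigma_{\rm out}$ to $(y+\frac23b+s_e(\eta),\,\eta)\in\Sigma_{\rm in}$, where
$$s_e(\eta)=\beta\eta\;t\big(e-\tfrac\beta2\eta^2\big),\qquad t(E)=\int_{-1/3}^{1/3}\frac{dx}{\sqrt{2\alpha(E-V(x))}} .$$
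The function $t$ is decreasing, and it tends to $+\infty$ as $E\to0$. Hence $s_e$ is a diffeomorphism from $]-\nu_e,\nu_e[$ onto $\R$, and
\begin{equation}\label{e:shear}
s_e'\ge\beta\,t(e)\longrightarrow+\infty\qquad(e\to0).
\end{equation}

\step{The minimizer always moves to the right} Let $\ell_0$ and $\ell_1$ be the integrals of $\sqrt{-2V/\alpha}$ over $[0,1]$ and over $[\frac13,\frac23]$. In this step, $o(1)$ refers to $e+\|Z\|_{C^0}\to0$.

Make $d$ turns along a line $dy=b\,dx$, and close up along $\{x=0\}$. This gives a curve of length $d\ell_0+o(1)$ in our class. On the other hand, the length element is at least $\sqrt{2(e-U)/\alpha}\,|dx|$. So a curve of the class which crosses $S$ from right to left has length at least $d\ell_0+2\ell_1-o(1)$. After shrinking $\cZ_0$, and for small $e$, the minimizer makes no such crossing.

At some time the minimizer passes through $x=0$ with $\xi>0$, and then $|\eta|<\nu_e$. It crosses $S$ and leaves it with a small momentum $\eta'$. If $|\eta'|\ge\nu_e$, the pendulum cannot get past $x=1$. The orbit then either never returns to $S$, or returns and crosses it from right to left. Both cases are excluded. By induction, the minimizer is a sequence of left-to-right crossings, with $|\eta|<\nu_e$ between them.

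\step{The equations of motion} Lift $y$ to $\R$. By (G3), the points $j$ of $\{\eta=0\}\cap K_0^{-1}\{\eta=0\}$ form a discrete periodic set. Near each $j$, the entry and exit momenta $(\eta,\eta')$ are coordinates on $\Sigma_{\rm in}$. They range over a square $|\eta|,|\eta'|\le\bar\eta$, with $\bar\eta$ independent of small $e$.

In these coordinates the entry and exit ordinates are functions $Y_j(\eta,\eta')$ and $Y'_j(\eta,\eta')$, with derivatives bounded independently of $j$ and $e$. By compactness, for small $e$ every crossing with $|\eta|,|\eta'|\le\nu_e$ lies in one of these charts.

Successive crossings $(j_n;\eta_n,\eta_{n+1})$, with $|\eta_n|<\nu_e$ between them, form an orbit exactly when
\begin{equation}\label{e:ai}
\eta_n=s_e^{-1}\Big(Y_{j_n}(\eta_n,\eta_{n+1})-Y'_{j_{n-1}}(\eta_{n-1},\eta_n)-\tfrac23b\Big).
\end{equation}
By \eqref{e:shear}, for small $e$ the right side is $\frac12$-Lipschitz for the supremum norm. Its values lie in $]-\nu_e,\nu_e[$.

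\step{The connections} The minimizer gives a sequence of charts $(j_n)$ and a periodic solution $(\eta_n^*)$ of \eqref{e:ai}. Keep these charts, prescribe $\eta_1\in[-\bar\eta,\bar\eta]$, and solve \eqref{e:ai} for $n\le0$. The contraction principle gives a unique solution, which is $C^1$ in $\eta_1$.

The numbers $d_n=\sup_{i\le n}|\eta_i-\eta_i^*|$ satisfy $d_n\le\frac12d_{n+1}$ for $n\le0$. So these orbits belong to $W^-(\ga)$. They leave the $0$-th crossing along a $C^1$ curve of $\Sigma_{\rm out}$, which is parametrized by the coordinate $\eta=\eta_1$. This curve cuts $\{\eta=\pm\nu_e\}\subset W^+(\ga_\pm)$ transversely.

Prescribe instead $\eta_0$, and solve for $n\ge1$. This gives a curve of $W^+(\ga)\cap\Sigma_{\rm in}$ which cuts $W^-(\ga_\pm)$ transversely.
\end{proof}

\begin{proof}[Proof of item 1 of Theorem B]
Choose $e_*\in\,]0,e^*[$ so small that Lemma \ref{l:low} applies. For each $e\in[e_*,e^*]$ choose a minimizer in the class $c$. By Lemmas \ref{l:min} and \ref{l:link}, it lies on an annulus which is linked to itself over an open interval $J_e\ni e$.

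Limits of minimizers are minimizers. So the minimizers at nearby energies are continuations of those at energy $e$. After shrinking $J_e$, each orbit of our annulus is therefore related by $\sim$ to all minimizers of class $c$ with the same energy.

Subdivide $[e_*,e^*]$ into finitely many segments, each contained in some $J_e$, and list the corresponding annuli by decreasing energy. Do the same for $c'$, by increasing energy, and put the second list after the first. Add at the two ends annuli through $\ga$ and $\ga'$.

At each transition, the two orbits involved are related by $\sim$. Within one class, both are related to a minimizer. At the energy $e_*$, both are related to $\ga_+$. Lemma \ref{l:link} provides the links.
\end{proof}

\section{The conditions (G) are generic}\label{s:gen}

In each case we attach to an orbit a short transverse arc $\sigma(u)$ in $\T^2$, a family of curves $\zeta_u$, and their length $F(u)$. The function $F$ is of class $C^4$ jointly in $(Z,e,u)$.

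\step{Minimizers} Let $\sigma$ cross the projection of the minimizer at a point of $S$. There are no conjugate points. So the length $L(u,u')$ of the nearby geodesic from $\sigma(u)$ to $\sigma(u')+c$ is well defined, and $L_{uu'}<0$. Let $\zeta_u$ be the geodesic with $u'=u$, and put $F(u)=L(u,u)$.

The function $L$ generates the Poincar\'e map, whose trace is $2-F''(0)/L_{uu'}$. Since $F$ has a minimum at $0$, there are two cases. Either $F''(0)>0$, and the orbit is hyperbolic with positive multipliers. Or $F'=F''=F'''=0$ at $0$.

\step{Heteroclinic orbits} Let $\zeta$ be the projection of an orbit as in (G2). Tangent geodesics coincide up to orientation, and a geodesic cannot retrace itself backwards. Also, the two ends of $\zeta$ converge to the projections of $\ga$ and $\ga'$. So $\zeta$ contains an arc in $S$ which it visits only once, and which avoids these two projections.

The zeros of a Jacobi field are isolated. Hence, near some point of this arc, $W^-(\ga)$ and $W^+(\ga')$ are the graphs of differentials $dw^-$ and $dw^+$. Let $\sigma$ pass through that point, and put $F=(w^--w^+)\circ\sigma$.

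Let $\zeta_u$ be the ray of $W^-(\ga)$ which ends at $\sigma(u)$, followed by the ray of $W^+(\ga')$ which starts there. By the first variation formula, $F(u)-F(0)$ is the excess of the length of $\zeta_u$ over that of $\zeta$. Here the two curves are compared between far points, where they approach each other.

The order of contact of the two manifolds is the order of vanishing of $F'$. If $\zeta$ is minimal, then $F$ has a minimum at $0$, so that $F''(0)=0$ forces $F'''(0)=0$. Thus (G2) can fail only where $F'=F''=F'''=0$.

\step{The crossing at zero energy} The orbits of energy $0$ issued from $\{\eta=0\}\subset\Sigma_{\rm in}$ foliate $S$. Let $\zeta_u$ be the one which ends at $(\frac23,u)$, and let $F(u)$ be its length. Then $K_0(\{\eta=0\})$ is the graph of $F'$. Thus (G3) can fail only where $F'=F''=0$.

\step{Transversality} In each case choose a small disc in $S$, centered on the original curve close to $\sigma$ but not meeting it. We can choose it so that the curves $\zeta_u$ foliate it and pass through it only once. In the second case we also take it disjoint from the projections of $\ga$ and $\ga'$.

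A variation $\dot Z$ supported in this disc changes $F$, to first order and up to a constant, by
$$\dot F(u)=-\int_{\zeta_u}\dot Z\,dt,$$
where $t$ is the Hamiltonian time. In coordinates adapted to the foliation, we see that $\dot F$ can have any $3$-jet at the given point.

The equations $F'=F''=F'''=0$ therefore define, locally, a $C^1$ submanifold of codimension $3$ in the space of $(Z,e,u)$. In the third case, $F'=F''=0$ defines one of codimension $2$ in the space of $(Z,u)$. Its projection to $\cZ$ is a Fredholm map of index $-1$. By the Sard--Smale theorem \cite{Sma}, the image of such a map is meagre.

A failure of one of the conditions is described by $Z$, $e$, the periodic orbits involved, and the position of one point on each of the two invariant manifolds or on the section. These data range over a separable metric space. Near a given failure, all failures satisfy the equations above. So countably many of these submanifolds account for all of them. Hence (G1)--(G3) hold on a residual subset of $\cZ_0$, and Theorem B is proved. \qed

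\appendix

\section{Normal hyperbolicity}\label{a:nh}

We use the persistence theorem of Fenichel \cite{Fen} and of Hirsch, Pugh and Shub \cite{HPS} in the following form.

Let $B\subset\R^2$ be open, and let $B'$ be the set of its points at distance more than $d>0$ from the boundary. Consider a vector field $X_0$ in the variables $(\vartheta,J,z)\in\T^2\times B\times\{z\in\R^2:|z|<z_0\}$. Assume that $\dot J=0$, that $N_0=\{z=0\}$ is invariant, and that there are constants $M,\lambda>0$ such that:
\begin{itemize}
\item the derivatives of $X_0$ of orders $1$ to $10$ are bounded by $M$;
\item along $N_0$ there is an invariant splitting $TN_0\oplus E^+\oplus E^-$, with lines $E^\pm$ and with angles at least $1/M$;
\item $\|D\Phi^t|_{TN_0}\|\le M(1+|t|)$ for all $t$, and $\|D\Phi^{\pm t}|_{E^\pm}\|\le Me^{-\lambda t}$ for $t\ge0$.
\end{itemize}

\noindent{\bf Theorem.} {\it There is $z_1>0$ such that every vector field $X$ close enough to $X_0$ in $C^{10}$ is tangent to a normally hyperbolic graph $N=\{z=G(\vartheta,J)\}$ over $\T^2\times B'$. This graph contains every complete orbit which stays in $\{J\in B',\ |z|\le z_1\}$.

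As $X\to X_0$, the function $G$ tends to $0$ in $C^6$. The local stable and unstable leaves tend to those of $X_0$ in $C^1$, jointly in the base point and the leaf parameter. The number $z_1$ and all these estimates depend only on $M,\lambda,d,z_0$.}

\medskip
One cuts off $X-X_0$ near $\partial B$ and applies the graph transform to a fixed time map. This uses only the derivatives of that map and its distance from the unperturbed one. Gronwall's lemma controls both without any bound on $X_0$ itself, which is Bernard's observation \cite{Ber}. See \cite{Cha,Eld} for the estimates on noncompact manifolds. Transport by the flow for a bounded time extends the convergence to any fixed compact part of the leaves, as long as $X$ is close to $X_0$ there.

When $X$ is Hamiltonian, the leaves are the characteristics of $W^\pm$. So every lift $j^\pm$ is exact symplectic \cite{DLS}.

\section{One step of averaging}

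\begin{lemma}\label{l:av}
Let $g=\sum_l g_l(r)e^{2\pi il\cdot\th}$ be a real trigonometric polynomial with smooth coefficients. Let $Q$ be a set of rescaled actions on which $r=\sqrt\eps I$ is bounded. Suppose that $|l\cdot\om(r)|\ge\Lambda\sqrt\eps$ whenever $I$ is within distance $1$ of $Q$ and $r\in\mathrm{supp}\,g_l$.

If $\Lambda$ is large, there is an exact symplectic embedding $\Psi$ of $\T^3\times Q$ such that
$$\Psi=\mathrm{id}+O(1/\Lambda),\qquad \cH\circ\Psi=\cH-g+O(1/\Lambda)\qquad\text{in }C^{\ka-3}.$$
The constants do not depend on $\eps$ or $\Lambda$.
\end{lemma}

\begin{proof}
As a function of $I$, each denominator $\eps^{-1/2}\,l\cdot\om$ has bounded derivatives, and its modulus is at least $\Lambda$. Hence
$$\chi=\sum_l\frac{g_l\,e^{2\pi il\cdot\th}}{2\pi i\,\eps^{-1/2}\,l\cdot\om}$$
is $O(1/\Lambda)$ in $C^{\ka-1}$. Let $\Psi^t$ be its Hamiltonian flow, and put $\Psi=\Psi^1$. The derivative of $\eps^{-1}h$ along this flow is $-g$. Therefore
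$$\cH\circ\Psi-\cH=-\int_0^1g\circ\Psi^t\,dt+(f\circ\Psi-f)=-g+O(1/\Lambda).\qedhere$$
\end{proof}

\section{Twist maps}\label{a:tw}

We use two classical theorems \cite{Mos,Her}.

\step{Birkhoff's theorem} An essential invariant circle of an area-preserving twist map is a Lipschitz graph.

\step{The invariant curve theorem} Let $P_0(\ph,e)=(\ph+\Omega(e),e)$, with $\Omega'\ne0$ and $\Omega(e_0)$ of constant type. Let $P$ be close enough to $P_0$ in $C^5$, and assume that every essential circle meets its image. Then $P$ has an invariant $C^1$ graph on which it is conjugate to the rotation by $\Omega(e_0)$. This graph is locally unique and depends continuously on $P$. It tends to $\{e=e_0\}$ in $C^1$ as $P\to P_0$.

\begin{lemma}\label{l:chart}
Let $g_0<g_1$ be $C^1$ functions on $\T$. Let $\varrho\,dv\wedge du$ be a $C^1$ area form on $\{g_0(u)\le v\le g_1(u)\}$, with a given primitive. This region has an exact symplectic $C^1$ chart onto a standard closed annulus, which takes verticals to verticals. In particular the chart preserves the twist property.
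\end{lemma}

\begin{proof}
We may assume that $\varrho>0$. Put
$$m(u,v)=\int_{g_0(u)}^v\varrho(u,s)\,ds,\qquad M(u)=m(u,g_1(u)),\qquad \bar M=\int_\T M .$$
The coordinates $u'=\bar M^{-1}\int_0^uM$ and $v'=v_0+\bar M\,m/M$ satisfy $dv'\wedge du'=\varrho\,dv\wedge du$. They map the region onto $\T\times[v_0,v_0+\bar M]$. The constant $v_0$ can be chosen to make the chart exact.
\end{proof}

\end{document}
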